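\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\vol}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1:}\\ \itshape}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Degrees of Freedom of New General Relativity without Tensor Modes:\\
Ill-Posedness of Type 4 and Exact Solution of Type 7 and Type 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlinear vacuum dynamics of Type 4, Type 7, and Type 9 of New General Relativity, whose degrees of freedom were reported to be five, zero, and three.
For every non-degenerate Lagrangian that depends only on the vector and axial torsion, including Type 4, we compute the characteristic determinant.
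It is the square of the light-cone polynomial times an explicit sextic.
We prove that generic first jets of Type 4 extend to analytic solutions, and that on these solutions the sextic is hyperbolic in no direction.
The linearized Cauchy problem is then ill posed for every non-characteristic slicing.
The other two types are solved exactly.
On a closed spatial slice, Type 7 reduces to a single massless particle.
In Type 9 the axial torsion is forced to be null.
The generic solution is given by one quadrature in terms of two gauge functions and one canonical pair, which is constant along null lines.
In particular, the reported number three does not hold for Type 9.
\end{abstract}

\maketitle

\section{\label{01}Introduction}
New General Relativity (NGR) is the family of teleparallel theories with a parity-even Lagrangian quadratic in the torsion~\cite{HS}.
Its primary constraints divide it into nine types~\cite{BHP}.
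In Type 4, Type 7, and Type 9 the tensor part of the torsion drops out of the action, and there are no tensor waves around Minkowski spacetime~\cite{GSV,Bahamonde}.
These types show what the vector and axial parts of the torsion contribute to the nonlinear dynamics.

Tomonari~\cite{Tomonari} applied the Dirac-Bergmann analysis to the three types, continuing Ref.~\cite{TB}.
He reported five, zero, and three Degrees of Freedom (DoFs), with no bifurcation.
The count for Type 4 was made after imposing an additional constraint, and it was claimed only on the resulting subsurface.
The same numbers are used in recent work~\cite{TBB}.
Propagation has been studied around highly symmetric backgrounds~\cite{HKPU,GSV,Bahamonde,TBB}.
Static spherically symmetric solutions of these types were found to contain arbitrary functions~\cite{GSV2}.
In $f(T)$ gravity and Poincar\'e gauge theory, Nester and collaborators have stressed that a count should be accompanied by an analysis of characteristics~\cite{YN,OINC}.
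We know of no such analysis for the three types on general backgrounds, and of no general solution.

In this paper, we identify the DoFs and determine how they evolve.
\begin{enumerate}
\item For Type 4, and for any non-degenerate function of the vector and axial torsion, we compute the characteristic determinant (Theorem 1).
We prove local existence of analytic solutions with no additional constraint (Theorem 2).
We then prove that Type 4 is generically ill posed, for all values of its couplings and all non-characteristic slicings (Theorem 3).
\item For Type 7, we classify all smooth solutions and find the reduced phase space on closed slices (Theorem 4).
\item For Type 9, we integrate the field equations without any symmetry assumption (Theorem 5).
\end{enumerate}
The general tools are classical: the formal theory of differential equations~\cite{Goldschmidt,Seiler}, recently applied to DoF counting in Ref.~\cite{Heisenberg}, localization of hyperbolic polynomials~\cite{ABG}, and Lax's asymptotic solutions~\cite{Lax,IP}.

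The paper is arranged as follows.
Sec.~\ref{02} gives a first-order action for the three types.
Sec.~\ref{03} treats their common structure and regularity, and then each type in turn.
Sec.~\ref{04} concludes.
Appendix~\ref{App} constructs the asymptotic solutions used for Type 4.
We work in vacuum and in the Weitzenb\"ock gauge.

\section{\label{02}First-order action and field equations}
Let $\theta^a$ be the co-frame, $e_a$ the dual frame, and $\eta={\rm diag}(-,+,+,+)$.
We identify vectors with one-forms and write $q^2=q\cdot q$ and $q^4=(q^2)^2$.
Set $\vol=\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3$, $\vol_a=\iota_{e_a}\vol$, and $\vol_{ab}=\iota_{e_b}\vol_a$. Then
\begin{equation}
\theta^b\wedge\vol_a=\delta^b_a\vol\,,\qquad
\theta^c\wedge\vol_{ab}=\delta^c_b\vol_a-\delta^c_a\vol_b\,,\qquad
\delta\vol_a=\delta\theta^b\wedge\vol_{ab}\,.
\end{equation}
With $d\theta^a=\frac12T^a{}_{bc}\theta^b\wedge\theta^c$, the vector torsion $V_a=T^b{}_{ab}$ and the axial torsion $A^a$ are given by
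\begin{equation}
d\vol_a=V_a\vol\,,\qquad h:=\theta^a\wedge d\theta_a=A^a\vol_a\,.
\end{equation}
The NGR Lagrangian is $L=c_1T_{abc}T^{abc}+c_2T_{abc}T^{cba}+c_3V^2$.
The three types obey $2c_1+c_2=0$~\cite{BHP}.
Since $T_{abc}T^{abc}-2T_{abc}T^{cba}=-2A^2$, they have
\begin{equation}
L=c_3V^2-2c_1A^2\,.
\end{equation}
Type 4 has $c_1c_3\neq0$, Type 7 has $c_1=0$, and Type 9 has $c_3=0$.

We allow any analytic $L(V,A)$ with invertible Hessian.
Let $H(p,q)$ be its Legendre transform, and regard $q=q_a\theta^a$ as a one-form.
The theory is equivalent to
\begin{equation}
S=\int p^a\,d\vol_a+q\wedge h-H(p,q)\,\vol\,,
\label{action}
\end{equation}
with presymplectic potential
\begin{equation}
\Theta=p^a\,\delta\vol_a+q\wedge\theta^a\wedge\delta\theta_a\,.
\label{Theta}
\end{equation}
For Type 4, $H=p^2/(4c_3)-q^2/(8c_1)$.
For Type 7 we omit $q$, and for Type 9 we omit $p$, together with the corresponding field equation.

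Put $K_b{}^a=e_b(p^a)$.
We use $\delta h=2\delta\theta^a\wedge d\theta_a-d(\theta^a\wedge\delta\theta_a)$, and $\delta q_c=-q_b\,\delta\theta^b(e_c)$ at fixed $q$.
The field equations are
\begin{gather}
V_a=\frac{\partial H}{\partial p^a}\,,\qquad A^a=\frac{\partial H}{\partial q_a}\,,
\label{eom1}\\
2q\wedge d\theta_b=dq\wedge\theta_b+K_b{}^a\vol_a-(\tr K+H)\vol_b+q_bA^c\vol_c\,.
\label{eom2}
\end{gather}
Define the twist $\omega$ of $q$ by $q\wedge dq=\omega^a\vol_a$, so that $q\cdot\omega=0$.
Wedging Eq.~\eqref{eom2} with $\theta^b$ and with $q$ gives
\begin{equation}
\tr K=q\cdot A-\tfrac43H\,,\qquad K_b{}^aq_a=\omega_b-\tfrac13Hq_b\,.
\label{five}
\end{equation}

\section{\label{03}Analysis of Type 4, Type 7, and Type 9}
\subsection{\label{03:01}Common sector: The characteristic determinant}
Write $z=(\theta^a,p^a,q)$.
Let $E(z)$ be the $24$ Euler-Lagrange densities of Eq.~\eqref{action} and $\cE$ their linearization.
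The operator $\cE$ is of first order and formally self-adjoint, so its principal symbol $M(k)$ is antisymmetric.
The equation $M(k)\delta z=0$ reads
\begin{equation}
k\wedge\delta\vol_a=0\,,\qquad k\wedge\theta^a\wedge\delta\theta_a=0\,,\qquad
k\wedge(\delta q\wedge\theta_b+2q\wedge\delta\theta_b)+k_b\,\delta p^a\vol_a-(k\cdot\delta p)\vol_b=0\,.
\label{symbol}
\end{equation}
For a complex covector $k$, set
\begin{equation}
w=k^2q-(k\cdot q)k\,,\qquad \Delta=w\cdot q\,.
\end{equation}
Note that $w\cdot k=0$.

\begin{result}{Lemma (Kernel of the symbol)}
For all $z$ and $k$, $M(k)$ annihilates the six vectors
\begin{equation}
({\rm G})\ \ \delta\theta^a=\xi^ak\,,\qquad
({\rm s})\ \ \delta q=k\,,\qquad
({\rm X})\ \ \delta\theta^a=w^aq-\tfrac13\Delta\theta^a\,,\ \ \delta q=\tfrac23\Delta q\,,
\label{null}
\end{equation}
whose other components vanish.
They are independent if $w\neq0$.
They span the kernel if $k^2\neq0$ and $k\wedge q\neq0$.
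\end{result}

\begin{proof}
The claim is immediate for (G) and (s).
For (X) one has $\delta\vol_a=-q_aw^b\vol_b$, $\theta^a\wedge\delta\theta_a=-(k\cdot q)\,k\wedge q$, and $\delta q\wedge\theta_b+2q\wedge\delta\theta_b=0$.
Hence Eq.~\eqref{symbol} holds.

Now restrict all one-forms to the hyperplane $\ker k$.
Then (G) and (s) vanish, while $\delta\theta^a$ in (X) is a matrix of rank at most one plus $-\Delta/3$ times a matrix of rank three.
If $w\neq0$, then $q$ is not parallel to $k$, and this sum is nonzero.
This proves independence.

Let $k^2\neq0$, and take an orthonormal frame $(e_n,e_i)$ with $e_n\parallel k$.
Using (G) and (s), assume that $\delta\theta^a$ and $\delta q$ vanish on $e_n$.
The first two equations in \eqref{symbol} say that $\delta\theta^n=0$ and that $\phi_{ij}=\delta\theta_i(e_j)$ is symmetric and trace-free.
The third gives $\delta p^i=0$ for $b=n$.
For $b=j$ it gives
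\begin{equation}
\varepsilon_{ilj}\,\delta q^l+2(Q\phi)_{ij}\pm\delta_{ij}\,\delta p^n=0\,,\qquad Q_{im}=\varepsilon_{ilm}q^l\,.
\end{equation}
The trace gives $\delta p^n=0$, the antisymmetric part fixes $\delta q$, and the symmetric part is $[Q,\phi]=0$.
A nonzero element of $so(3,\mathbb C)$ has a one-dimensional kernel in the spin-two representation.
This proves the last claim.
\end{proof}

The vectors (G) are the symbol of the gauge operator $\cG:\xi\mapsto\mathcal L_\xi z$.
The other two are not gauge directions, and lower-order terms of $\cE$ govern them.
Define a differential operator $\cN$ on two functions $(X,s)$ by
\begin{equation}
w^a=q^ae^be_bX-q^be^ae_bX\,,\qquad
\delta\theta^a=w^aq-\tfrac13(w\cdot q)\theta^a\,,\qquad
\delta q=\tfrac23(w\cdot q)q+ds\,,\qquad\delta p=0\,.
\label{Nop}
\end{equation}
Its symbol consists of (X) and (s).
By the Lemma, $\cE\cN$ has order only $2$ on $X$ and $1$ on $s$.

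Let the columns of $R$ span an $18$-dimensional complement of $\ker M(k)$.
We shall see that $\cN^\dagger\cE\cN$ has orders $\left(\begin{smallmatrix}4&3\\3&2\end{smallmatrix}\right)$; call its principal symbol $\Lambda(k)$.
Eliminating the $R$ components changes this operator only at lower orders.
The characteristic determinant modulo gauge is therefore
\begin{equation}
P(k)=\frac{\det(R^TMR)\,\det\Lambda}{\det(R,\cN,\cG)^2}\,,
\label{Pdef}
\end{equation}
where symbols are understood in the denominator.
It does not depend on the choice of $R$.

For $q^2\neq0$, decompose $k=\tau q+\kappa$ with $\kappa\cdot q=0$.
Write $K(u,v)=u^bK_b{}^av_a$.
Define a quadratic form $G$, and a vector $N$ and a quadratic form $\Sigma$ on $q^\perp$, by
\begin{equation}
G(k)=\frac{\partial^2H}{\partial q_a\partial q_b}k_ak_b\,,\qquad
N\cdot\kappa=\omega\cdot\kappa+K(q,\kappa)+\tfrac13q^2A\cdot\kappa\,,\qquad
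\Sigma(\kappa)=K(\kappa,\kappa)-\tfrac13(q\cdot A-H)\kappa^2\,.
\label{GNS}
\end{equation}
By Eq.~\eqref{five}, $\Sigma$ is trace-free.
In Type 4, $G=-k^2/(4c_1)$.

\begin{result}{Theorem 1 (Characteristic determinant)}
At every point of a solution where $q^2\neq0$, one has $\det\Lambda=-D$ and, up to a nonzero normalization, $P=(k^2)^2D$, where
\begin{equation}
D(k)=C(k)^2+2q^4\,G(k)\,\kappa^2\Big(\tau\,\omega\cdot\kappa+\tfrac19H\kappa^2\Big)\,,\qquad
C(k)=\kappa^2\,N\cdot\kappa-\tau q^2\,\Sigma(\kappa)\,.
\label{D}
\end{equation}
\end{result}

\begin{proof}
At a solution, the second variation of $S$ can be computed along any curve with the given tangent vector.
We take
\begin{equation}
\theta'^a=e^\sigma(\theta^a+w^aq)\,,\qquad q'=e^{-2\sigma}(q+ds)\,,\qquad p'=p\,,\qquad e^{3\sigma}(1+w\cdot q)=1\,,
\end{equation}
whose tangent is Eq.~\eqref{Nop}.
For this family,
\begin{equation}
\vol'=e^\sigma\vol\,,\qquad
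\vol'_a=\vol_a-e^{3\sigma}q_aw^b\vol_b\,,\qquad
q'_a=q_a+e^{-3\sigma}e_as-q_a\,w(s)\,,
\end{equation}
where $w(s)=w^ae_as$.
The factors $e^\sigma$ cancel in $q'\wedge h'$.
Up to exact forms and cubic terms,
\begin{equation}
q'\wedge h'=q\wedge h-(w\cdot\omega)\vol+ds\wedge h+2w^b\,ds\wedge q\wedge d\theta_b\,.
\end{equation}
By Eq.~\eqref{five},
\begin{equation}
-dp^a\wedge\vol'_a=\big[-\tr K+e^{3\sigma}w\cdot\omega+\tfrac13H(e^{3\sigma}-1)\big]\vol\,.
\end{equation}
Add these two expressions and $-e^\sigma H(p,q')\vol$.
The linear terms cancel, and the quadratic terms are
\begin{equation}
\Big[3\sigma\,w\cdot\omega+H\sigma^2+2\sigma A(s)+(q\cdot A)\,w(s)-\tfrac12G(ds)\Big]\vol+2w^b\,ds\wedge q\wedge d\theta_b\,,
\label{L2}
\end{equation}
with $\sigma=-\frac13w\cdot q$ and $A(s)=A^ae_as$.

Neither $w$ nor $\sigma$ is differentiated in Eq.~\eqref{L2}, which gives the stated orders.
The term with $w(s)$ drops out of the symbol because $w\cdot k=0$.
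Up to powers of $i$ that do not affect the determinant,
\begin{equation}
\Lambda=\begin{pmatrix}2\Delta\big(\frac19H\Delta-w\cdot\omega\big)&C\\ C&-G\end{pmatrix},\qquad
C\,\vol=2w^b\,k\wedge q\wedge d\theta_b-\tfrac23\Delta(A\cdot k)\vol\,.
\end{equation}
Inserting Eq.~\eqref{eom2} gives $C=k^2(k\cdot\omega)+K(w,k)+\frac13\Delta A\cdot k$.
Now $w=\kappa^2q-\tau q^2\kappa$, $\Delta=q^2\kappa^2$, and $k^2=\tau^2q^2+\kappa^2$.
Eq.~\eqref{five} then yields
\begin{equation}
K(w,k)=-\tau^2q^2\,\omega\cdot\kappa-\tfrac13\tau Hq^2\kappa^2+\kappa^2K(q,\kappa)-\tau q^2K(\kappa,\kappa)\,.
\end{equation}
Thus $C$ has the form in Eq.~\eqref{D}.
Since $w\cdot\omega=-\tau q^2\omega\cdot\kappa$, we obtain $\det\Lambda=-D$.

It remains to compute the other factors in Eq.~\eqref{Pdef}.
Use the frame of the Lemma, and let $q_\perp$ be the part of $q$ orthogonal to $k$, with $q_\perp^2\neq0$.
For $R$ take unit vectors along $\delta p^a$, $\delta q_i$, $\delta\theta^n(e_i)$, $\tr\phi$, $\phi_{[ij]}$, and the four symmetric trace-free directions orthogonal to the kernel of $[Q,\cdot\,]$.

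The $\delta p^a$ pair only with $\delta\theta^n(e_i)$ and $\tr\phi$, and the $\delta q_i$ pair only with $\phi_{[ij]}$.
These pairings are constants times $|k|=\sqrt{k^2}$.
On the last four directions $[Q,\cdot\,]$ has eigenvalues $\pm i|q_\perp|$ and $\pm2i|q_\perp|$.
Hence $\det(R^TMR)\propto|k|^{18}q_\perp^4$.
The vectors (G), (s), and (X) contribute $|k|^4$, $|k|$, and $k^2q_\perp^2$ to $\det(R,\cN,\cG)$.
Therefore $P\propto|k|^4D$.
\end{proof}

Only the undifferentiated field equations enter the leading coefficients in this calculation.
The formula for $\Lambda$ thus holds at any first jet that satisfies $E=0$.

\subsection{\label{03:02}Regularity and existence of solutions}
In Ref.~\cite{Tomonari}, Type 4 is treated as irregular because of the trace of the symmetric constraint, and the constraint ${}^{\mathcal T}\mathcal C\approx0$ is added.
That trace, however, vanishes identically by definition.
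By Eq.~\eqref{Theta}, the added constraint sets the normal component of $p$ to zero.
We now show that the field equations impose no such restriction.

Define $(E_X,E_s)=\cN^\dagger E$.
The Lemma holds for all $z$, so the highest derivatives cancel.
Thus $E_X$ is of second order and affine in the second derivatives, and $E_s$ is of first order.
Up to sign,
\begin{equation}
E_s=d\theta^a\wedge d\theta_a-d\Big(\frac{\partial H}{\partial q_a}\vol_a\Big)\,.
\end{equation}
Call a first jet of $z$ \emph{admissible} if $q^2\neq0$ and $E=E_s=0$.
Every solution has admissible first jets wherever $q^2\neq0$.

\begin{result}{Theorem 2 (Regularity)}
(a) Every admissible jet with $D\not\equiv0$ is the first jet of a local analytic solution.
Modulo diffeomorphisms, these solutions have as many free Taylor coefficients, to leading order, as ten functions of three variables.\\
(b) Fix $\theta^a$, $p$, and $q$ at a point, with $q^2\neq0$ and $G\not\equiv0$.
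Then $\omega\in q^\perp$, $N\in q^\perp$, and the trace-free form $\Sigma$ take all values on admissible jets.
\end{result}

\begin{proof}
(a) Consider the $26$ equations $E=E_s=E_X=0$.
Their symbol is $M(k)$ with two more rows.
On the span of (X) and (s) these rows give $\Lambda$.
Since $D\not\equiv0$, the symbol has rank $18+2=20$ for generic $k$.
The relations among its rows therefore have rank six.

The vectors \eqref{null} give six such relations.
They are independent outside the set $w=0$, that is, outside $\{k\parallel q\}\cup\{k^2=k\cdot q=0\}$.
This set has complex codimension two.
Any polynomial relation is a rational combination of the six, and its coefficients have no poles outside that set.
They are therefore polynomials.
So the six relations freely generate all relations.
They are the leading terms of the identities
\begin{equation}
\cG^\dagger E\equiv0\,,\qquad \cN^\dagger E-(E_X,E_s)\equiv0\,.
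\label{ids}
\end{equation}

Suppose that an $r$-jet, $r\geq1$, satisfies all the equations and their derivatives up to total order $r$.
The equations of order $r+1$ are affine in the derivatives of order $r+1$.
They are solvable if every linear relation among their linear parts also holds for the full equations.
Each such relation is a polynomial combination of the six above.
By differentiating Eq.~\eqref{ids}, the corresponding combination of full equations is a combination of equations of order at most $r$.
It therefore vanishes, and the jet extends.

The ranks at each order do not depend on the jet, so the system is formally integrable.
An analytic formally integrable system has an analytic solution through each of its jets~\cite{Goldschmidt}.

For the count, there are $24$ fields, $25$ equations of order one, and one equation of order two.
There are five relations of order two and one of order three.
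Subtracting the $(r+1)$-th Taylor coefficients of a diffeomorphism, the number of free coefficients of order $r\geq1$ is the coefficient of $x^r$ in
\begin{equation}
\frac{24-25x-x^2+5x^2+x^3-4x^{-1}}{(1-x)^4}=\frac{-4+20x-5x^2-x^3}{x(1-x)^3}\,.
\end{equation}
The last numerator equals $10$ at $x=1$.

(b) Choose $dq$ with the given twist, and choose $K$ obeying Eq.~\eqref{five}.
This leaves $K(q,\kappa)$ and $\Sigma$ arbitrary, and hence also $N$.
The right side of Eq.~\eqref{eom2}, with $A=\partial H/\partial q$, has zero wedge product with $q$.
So Eq.~\eqref{eom2} can be solved for $d\theta_b$, up to terms $q\wedge\lambda_{bc}\theta^c$.
Its trace gives $q\wedge(h-A^a\vol_a)=0$.

The free terms change $h$ by $-\lambda_{bc}\,q\wedge\theta^b\wedge\theta^c$ and change $V_a$ by $q_a\tr\lambda-q^b\lambda_{ba}$.
An antisymmetric $\lambda$ on $q^\perp$ therefore adjusts $h$ as required without changing $V$.
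The choices $\lambda_{bc}=q_b\mu_c$ and $\lambda_{bc}\propto q^2\eta_{bc}-q_bq_c$ adjust $V$ arbitrarily without changing $h$.
This solves Eq.~\eqref{eom1}.
Finally, $\partial_{(\mu}q_{\nu)}$ does not occur in $E$, and it enters $E_s$ linearly through $G$.
It can be chosen so that $E_s=0$.
\end{proof}

Thus the five DoFs of Type 4 exist without an additional constraint, and the degree of $P$ agrees with this number.

\subsection{\label{03:03}Specific sector in Type 4: Ill-posedness}
A real homogeneous polynomial $F$ is \emph{hyperbolic} with respect to $n$ if $F(n)\neq0$ and $\zeta\mapsto F(k+\zeta n)$ has only real roots for every real $k$.
Its \emph{localization} at a real point is the first nonzero homogeneous term of its Taylor expansion there.
We use the fact that every localization of a hyperbolic polynomial is hyperbolic with respect to the same $n$~\cite{ABG}.
In particular, it does not vanish at $n$.

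Let $t$ be a function with $t(x_0)=0$ and $dt\neq0$.
We call the linearized Cauchy problem \emph{well posed at $x_0$} if the following holds for some coordinate box $U$ around $x_0$, with $t$ as a coordinate, and some constants $c$ and $m$.
For every $\delta z\in C_c^\infty(U)$ there is a vector field $\xi$, vanishing on the initial face of $U$, such that
\begin{equation}
\|\delta z-\mathcal L_\xi z\|_{C^1(U_-)}\leq c\,\|\cE\delta z\|_{C^m(U_-)}\,,\qquad U_-=U\cap\{t\leq0\}\,.
\label{estimate}
\end{equation}
This allows any choice of gauge and any finite loss of derivatives.

\begin{result}{Theorem 3 (Ill-posedness of Type 4)}
Suppose that a smooth solution satisfies one of the following conditions at $x_0$.\\
(T) $q$ is timelike, $G(q)\neq0$, and $\omega\neq0$.\\
(S) $q$ is spacelike, $G=gk^2$ with $g\neq0$, and some real null $\kappa_*\perp q$ obeys
\begin{equation}
\Sigma(\kappa_*)\big[9(N\cdot\kappa_*)(\omega\cdot\kappa_*)+Hq^2\Sigma(\kappa_*)\big]\neq0\,.
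\label{S}
\end{equation}
Then $D$ is hyperbolic in no direction.
For every $t$ with $D(dt)\neq0$ at $x_0$, the linearized Cauchy problem is not well posed at $x_0$.

In Type 4, for all $c_1c_3\neq0$, (T) or (S) holds on an open dense set of admissible jets, and each jet in this set belongs to an analytic solution.
\end{result}

\begin{proof}
Fix $n$ with $D(n)\neq0$.
Put $k_*=q$ in case (T) and $k_*=\kappa_*$ in case (S).
Let $F$ be the product, with multiplicities, of the real irreducible factors of $D$ that vanish at $k_*$.
We show that $F$ is not hyperbolic, has no repeated factor, and is coprime to $k^2$ and $G$.

\emph{Case (T).}
At $k=q$ we have $\tau=1$ and $C=O(\kappa^2)$.
The localization of $D$ is therefore
\begin{equation}
2q^4G(q)\,\kappa^2\,(\omega\cdot\kappa)\,,
\end{equation}
and that of $F$ is a nonzero multiple of it.
The form $\kappa^2$ is positive definite on the three-dimensional space $q^\perp$.
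So the localization is hyperbolic in no direction, and neither is $F$.
The localization has no repeated factor, so $F$ has none.
Neither $k^2$ nor $G$ vanishes at $q$, so both are coprime to $F$.

\emph{Case (S).}
Write $\Sigma_*=\Sigma(\kappa_*)$, $N_*=N\cdot\kappa_*$, and $\omega_*=\omega\cdot\kappa_*$.
At $k_*$ the functions $\kappa^2$ and $\tau$ vanish and have independent differentials.
The second term of $D$ is a product of three factors that vanish at $k_*$.
The localization of $D$ is thus $l^2$, where
\begin{equation}
l=N_*\,d(\kappa^2)-q^2\Sigma_*\,d\tau\neq0\,.
\end{equation}
Choose a real $k_1$ with $d(\kappa^2)(k_1)=q^2\Sigma_*$ and $d\tau(k_1)=N_*$.
Then $l(k_1)=0$, and
\begin{equation}
D(k_*+\varepsilon k_1+\zeta n)=l(n)^2\zeta^2+\gamma\varepsilon^3+O\big(|\zeta|^3+|\varepsilon||\zeta|^2+\varepsilon^2|\zeta|+\varepsilon^4\big)\,,
\label{cusp}
\end{equation}
where
\begin{equation}
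\gamma=2g\,(q^4)^2\,\Sigma_*^2\big(N_*\omega_*+\tfrac19Hq^2\Sigma_*\big)\neq0\,.
\end{equation}

If $l(n)=0$, the localization vanishes at $n$, so $F$ is not hyperbolic.
If $l(n)\neq0$, put $\zeta=|\varepsilon|^{3/2}\zeta'$ and divide Eq.~\eqref{cusp} by $|\varepsilon|^3$.
By Rouch\'e's theorem there are non-real roots for small $\varepsilon$ with $\gamma\varepsilon>0$.
They lie near $k_*$, so they are roots of $F$.

The multiplicity of $D$ at $k_*$ is two.
A repeated factor of $F$ would therefore be the square of a polynomial with linear part proportional to $l$.
Then $D(k_*+\varepsilon k_1)=O(\varepsilon^4)$, contrary to $\gamma\neq0$.

Finally, suppose that the irreducible polynomial $k^2=\tau^2q^2+\kappa^2$ divides $D$.
Then it divides $C$.
Since $C$ has degree at most one in $\tau$, this forces $C=0$, contrary to $\Sigma_*\neq0$.

\emph{Both cases.}
The polynomial $F(k+\zeta n)$ has a non-real root for all $k$ in a real open set.
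Its discriminant in $\zeta$ is a nonzero polynomial in $k$, and so are its resultants with $D/F$, $k^2$, and $G$.
A generic $k$ in that open set thus gives a covector $k_0=k+\zeta_0n$ such that
\begin{equation}
{\rm Im}\,\zeta_0<0\,,\qquad \zeta_0\ \text{is a simple root of }D(k+\zeta n)\,,\qquad k_0^2\neq0\,,\qquad G(k_0)\neq0\,,\qquad k_0\wedge q\neq0\,.
\label{k0}
\end{equation}
Appendix~\ref{App} shows that, for $n=dt$, such a covector contradicts Eq.~\eqref{estimate}.

In Type 4 the conditions on $G$ always hold.
The remaining conditions are open, and they exclude only a proper algebraic subset of the values of $(\omega,N,\Sigma)$.
For fixed $(\theta,p,q)$, the equations $E=0$ define an affine space of first derivatives, on which $(\omega,N,\Sigma)$ is an affine surjection.
The equation $E_s=0$ only fixes one component of $\partial_{(\mu}q_{\nu)}$.
This gives density.
Both (T) and (S) imply $D\not\equiv0$, so Theorem 2(a) applies.
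\end{proof}

The same conclusion holds after adding the parity-odd term $V\cdot A$ to the Lagrangian, provided that $c_3\neq0$ and the Hessian stays invertible.
Indeed, $G$ is then still a nonzero multiple of $k^2$.

\subsection{\label{03:04}Specific sector in Type 7: A massless particle}
The overall coupling does not affect the solutions, so we take $L=\frac12V^2$.
Then $p=V$ and $H=\frac12p^2$.

\begin{result}{Theorem 4 (Solutions of Type 7)}
On a connected spacetime, the smooth solutions of Type 7 form two disjoint branches.\\
(I) $p^2$ vanishes nowhere, the $p^a$ are local coordinates, and $\theta^a=-6\,dp^a/p^2$.\\
(II) $p^a$ is constant, $p^2=0$, and the co-frame obeys only $d\vol_a=p_a\vol$.

If there is a closed spacelike slice $\mathcal S$, only (II) occurs.
The presymplectic form on $\mathcal S$ is then $\delta p^a\wedge\delta Q_a$, where $Q_a=\int_{\mathcal S}\vol_a$.
For $p\neq0$, the reduced phase space of solutions near $\mathcal S$ is an open subset of the six-dimensional phase space of a massless particle,
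\begin{equation}
\{(p,Q):p^2=0,\ p\neq0\}\big/\,(Q\sim Q+\mu p)\,.
\end{equation}
\end{result}

\begin{proof}
With $q$ omitted, Eq.~\eqref{eom2} is equivalent to $dp^a=-\frac16p^2\theta^a$.
Hence $d(p^2)=-\frac13p^2\,p_a\theta^a$.
Along any curve this is a linear homogeneous equation for $p^2$, so $p^2$ vanishes everywhere or nowhere.
In the first case we obtain (II).
In the second we obtain (I), and the remaining equation holds because
\begin{equation}
V_a={\rm div}\,e_a=(p^2)^4\frac{\partial}{\partial p^a}\Big[-\frac16(p^2)^{-3}\Big]=p_a\,.
\end{equation}

On a closed slice, the component $p^1$ has a critical point.
In branch (I), $\theta^1$ would vanish on the tangent space of the slice there.
The normal would then be spacelike, which is excluded.
In branch (II), Eq.~\eqref{Theta} gives $\int_{\mathcal S}\Theta=p^a\delta Q_a$.

It remains to find the range of $(p,Q)$.
The vector $Q$ is an integral of timelike normals with a common time orientation, so it is timelike.
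Conversely, closed orientable three-manifolds are parallelizable.
Rescaling and Lorentz transforming a co-frame along $\mathcal S$ then produces any timelike $Q$.

Put $Z_a^\mu=\det(\theta)\,e_a^\mu$.
Then $\det Z=\det(\theta)^3$, and $Z$ determines the co-frame.
The equation of branch (II) becomes
\begin{equation}
\partial_tZ_a^t=p_a(\det Z)^{1/3}-\partial_iZ_a^i\,.
\end{equation}
For any null $p$ and any prescribed $Z^i_a$, this is an ordinary differential equation for $Z_a^t$.
It is solvable near $\mathcal S$, with smooth dependence on the data.
So $(p,Q)$ maps the solutions submersively onto the set with $p$ null and $Q$ timelike.
On this set the kernel of $\delta p^a\wedge\delta Q_a$ is the direction $\delta Q\propto p$.
\end{proof}

By Stokes' theorem, moving the slice shifts $Q_a$ by $p_a$ times the four-volume swept out.
The four-volume is thus the affine parameter of the particle.
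This mechanism is familiar from the Henneaux-Teitelboim form of unimodular gravity~\cite{HT}.

\subsection{\label{03:05}Specific sector in Type 9: General solution}
Take $L=\frac12A^2$, so that $q=A$ and $H=\frac12q^2$.
We use coordinates $(u,r,y^1,y^2)$.
A dot denotes $\partial_u$, $d'$ is the exterior derivative at fixed $u$, and $d^2y=dy^1\wedge dy^2$.

\begin{result}{Theorem 5 (Solutions of Type 9)}
(a) Every solution obeys $A^2=0$ and $A\wedge dA=0$.
Every co-frame with $A=0$ is a solution.\\
(b) Near a point where $A\neq0$, the solutions are exactly the co-frames
\begin{equation}
\theta^a=|f|^{-1/2}\vartheta^a\,,\qquad \vartheta^a=\psi^a+B^adu\,,\qquad \psi^a=d'(r\,n^a)+\varphi^a\,.
\label{sol}
\end{equation}
Here $n^a(u,y)$ is null, and $\varphi^a=\varphi^a_I(u,y)dy^I$ and $B^a$ satisfy
\begin{equation}
n_a\varphi^a=0\,,\qquad d'\varphi^a=\rho\,n^ad^2y\ \ (\rho\neq0)\,,\qquad d'(B_a\psi^a)=-\psi_a\wedge\dot\psi^a\,.
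\label{cond}
\end{equation}
The last equation is always locally solvable.
The function $f$ is fixed algebraically by Eq.~\eqref{hat} below.\\
(c) Suppose that the direction of $A^a$ has rank two on the surfaces $u={\rm const}$.
Then the solution is given by Eqs.~\eqref{alpha}--\eqref{final} in terms of free functions $\chi_1(u,y)$, $\chi_2(u,y)$, $\Phi(u,r,y)$, and $W(u,r,y)$.
On this family the presymplectic current is
\begin{equation}
\delta\Theta=\pm4\,\delta\chi_1\wedge\delta\chi_2\ du\wedge d^2y\,.
\label{omega9}
\end{equation}
\end{result}

\begin{proof}
(a) With $K=0$, Eq.~\eqref{five} gives $q^2-\frac23q^2=0$ and then $\omega=0$.
If $q=0$, Eq.~\eqref{eom2} is trivial.

(b) By Frobenius' theorem, $q=f\,du$ with $f\neq0$.
Put $\vartheta^a=|f|^{1/2}\theta^a$ and $du=\nu_a\vartheta^a$, and mark quantities built from $\vartheta^a$ by a hat.
Then $q_a=f|f|^{1/2}\nu_a$ and $\hat h=|f|h$.
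The field equations become
\begin{equation}
\nu^2=0\,,\qquad 2\,du\wedge d\vartheta^a=\nu^a\hat h\,,\qquad \hat h=f\,\nu^a\hat\vol_a\,.
\label{hat}
\end{equation}

The null vector $\nu^a\hat e_a$ is tangent to the surfaces $u={\rm const}$.
Choose coordinates in which it is parallel to $\partial_r$, and write $\vartheta^a=\psi^a+B^adu$ with $\psi^a(\partial_u)=0$.
By Eq.~\eqref{hat}, $d'\psi^a$ is nonzero, proportional to $\nu^a$, and annihilated by $\partial_r$.
Being $d'$-closed, it is independent of $r$.
So $d'\psi^a=\rho\,n^ad^2y$, where $\rho\neq0$ and the null vector $n^a\parallel\nu^a$ depend only on $(u,y)$.

Since $\psi^a(\partial_r)\parallel n^a$, we can redefine $r$ so that $\psi^a(\partial_r)=n^a$.
Then $\varphi^a=\psi^a-d'(rn^a)$ and $d'\varphi^a$ have no $dr$ component, so $\varphi^a$ is independent of $r$.
Also $n_a\psi^a=0$, which gives $n_a\varphi^a=0$.
This proves the first two conditions in Eq.~\eqref{cond}.

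Now take any co-frame $\vartheta^a$ that obeys these two conditions.
Set $b=n\cdot B\neq0$ and $\beta=B_a\psi^a$.
Then $\nu^a=n^a/b$ is null, and $d\vartheta^a=d'\psi^a+du\wedge(\dot\psi^a-d'B^a)$.
Using $\psi_a\wedge d'B^a=b\rho\,d^2y-d'\beta$, we find
\begin{equation}
du\wedge d\vartheta^a=\nu^a\,b\rho\,du\wedge d^2y\,,\qquad
\hat h=du\wedge\big(2b\rho\,d^2y-\psi_a\wedge\dot\psi^a-d'\beta\big)\,.
\end{equation}
The second equation in \eqref{hat} is therefore equivalent to the last condition in Eq.~\eqref{cond}.
When it holds, $\hat h=2b\rho\,du\wedge d^2y$ is nonzero and annihilated by $\partial_r$.
The third equation in \eqref{hat} then only determines $f$.

The integrability condition for $\beta$ holds identically:
\begin{equation}
d'(\psi_a\wedge\dot\psi^a)=\rho\,d^2y\wedge(n_a\dot\psi^a-\dot n_a\psi^a)=-2\rho\,(\dot n\cdot n)\,d^2y\wedge dr=0\,.
\end{equation}
Thus $\beta$ is determined up to $d'\Phi$, and $\beta$ determines $B^a$ up to $Wn^a$.

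(c) Take $y^I$ to be stereographic coordinates of the direction of $n$, and normalize
\begin{equation}
n=\ell+y^I\varepsilon_I+\tfrac12|y|^2m\,,\qquad n_I=\partial_In\,.
\end{equation}
Here $\ell$ and $m$ are constant null vectors with $\ell\cdot m=-1$, and the $\varepsilon_I$ are constant orthonormal vectors orthogonal to both.
Then $\partial_In_J=\delta_{IJ}m$, $n\cdot m=-1$, $n_I\cdot n_J=\delta_{IJ}$, and $n\cdot n_I=m\cdot n_I=0$.

Expand $\psi=n\alpha+n_I\alpha^I$, with $\alpha=dr+\alpha_Idy^I$ and $\alpha^I=(r\delta_{IJ}+\chi_{IJ})dy^J$.
A shift of $r$ makes $\chi_{IJ}$ trace-free.
The components of $d'\psi=\rho\,n\,d^2y$ along $m$, $n_I$, and $n$ are
\begin{equation}
dy^I\wedge\alpha^I=0\,,\qquad d'\alpha^I+dy^I\wedge\alpha=0\,,\qquad d'\alpha=\rho\,d^2y\,.
\end{equation}
The first makes $\chi_{IJ}$ symmetric, the second determines $\alpha_I$, and the third determines $\rho$:
\begin{equation}
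\begin{aligned}
&\alpha^1=(r+\chi_1)dy^1+\chi_2dy^2\,,\qquad \alpha^2=\chi_2dy^1+(r-\chi_1)dy^2\,,\\
&\alpha=dr-(\partial_1\chi_1+\partial_2\chi_2)dy^1+(\partial_2\chi_1-\partial_1\chi_2)dy^2\,,\qquad
\rho=2\partial_1\partial_2\chi_1+(\partial_2^2-\partial_1^2)\chi_2\,.
\end{aligned}
\label{alpha}
\end{equation}
Next, $\psi_a\wedge\dot\psi^a=\alpha^I\wedge\dot\alpha^I=2(\chi_1\dot\chi_2-\chi_2\dot\chi_1)d^2y$.
Hence
\begin{equation}
\beta=d'\Phi-2\Big(\int(\chi_1\dot\chi_2-\chi_2\dot\chi_1)\,dy^1\Big)dy^2=:b\,\alpha+\beta_I\alpha^I\,,\qquad b=\partial_r\Phi\,,
\end{equation}
and $B=Wn+\beta_In_I-b\,m$.
Since $\hat\vol=\pm b(r^2-\chi_1^2-\chi_2^2)\,du\wedge dr\wedge d^2y$ and $\nu^a\hat e_a=b^{-1}\partial_r$, Eq.~\eqref{hat} fixes $|f|$.
The result is
\begin{equation}
\theta^a=\left|\frac{r^2-\chi_1^2-\chi_2^2}{2b\rho}\right|^{1/2}
\Big[n^a(\alpha+Wdu)+n^a_I(\alpha^I+\beta_Idu)-m^a\,b\,du\Big]\,,
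\label{final}
\end{equation}
valid wherever $b\rho(r^2-\chi_1^2-\chi_2^2)\neq0$.

Finally, Eq.~\eqref{Theta} gives
\begin{equation}
\Theta=\pm du\wedge\psi^a\wedge\delta\psi_a=\pm2(\chi_1\delta\chi_2-\chi_2\delta\chi_1)\,du\wedge d^2y\,,
\end{equation}
which proves Eq.~\eqref{omega9}.
\end{proof}

\subsection{\label{03:06}Interpretation of DoFs}
In Type 4, the factor $(k^2)^2$ in $P$ accounts for two DoFs on the metric light cone.
The sextic $D$ accounts for the other three, and it generically has non-real frequencies.
The constraint structure also depends on the fields and on the slicing.
Wherever the normal of a slice is parallel to $q$, the matrix $Q$ in the Lemma vanishes and the kernel of the symbol grows from six to ten dimensions.
This is a bifurcation in the sense of Ref.~\cite{Tomonari}.

In Type 7, the absence of local DoFs reported in Ref.~\cite{Tomonari} is confirmed.
On closed slices with $p\neq0$, exactly three global DoFs remain, independently of the topology.

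In Type 9, the coordinates in Eq.~\eqref{final} are fixed by the co-frame, up to a relabeling of $u$ and the choice of stereographic chart.
The functions $\Phi$ and $W$ therefore do not describe diffeomorphisms.
They depend on four variables and drop out of Eq.~\eqref{omega9}, so they are additional gauge functions.
The Dirac procedure thus cannot end with only second-class constraints outside the diffeomorphism sector, as it does in Ref.~\cite{Tomonari}.

What remains is the single canonical pair $(\chi_1,\chi_2)$.
It enters the co-frame in the way the Bondi shear enters a family of null hypersurfaces~\cite{Bondi}.
It is constant along the null lines tangent to the axial torsion and obeys no wave equation.

\section{\label{04}Conclusions}
We have determined the dynamics behind the DoF counts of the three types of NGR without tensor modes.
Table~\ref{tab} summarizes the results.
Type 4 has local analytic solutions with five DoFs, but its linearized evolution is generically ill posed, and no choice of couplings, gauge, or non-characteristic slicing repairs it.
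Type 7 and Type 9 are exactly solvable.
Ref.~\cite{Tomonari} suggested that these types might serve as dynamical models outside gravity.
Our results exclude Type 4 as a generic smooth evolution system, and they describe the other two explicitly.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|l}
Theory & DoFs in Ref.~\cite{Tomonari} & This work\\ \hline\hline
Type 4 & 5, on a subsurface & $P=(k^2)^2D$; five DoFs; generically ill posed\\ \hline
Type 7 & 0 & all solutions classified; one massless particle on closed slices\\ \hline
Type 9 & 3 & general solution; one canonical pair, constant along null lines\\ \hline
\end{tabular}
\caption{Nonlinear dynamics of Type 4, Type 7, and Type 9. The pair in Type 9 refers to the generic case, Theorem 5(c).}
\label{tab}
\end{table}

Some questions remain open.
Theorem 3 concerns the linearized equations around exact solutions.
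It does not decide the exceptional backgrounds, such as those with null axial torsion or with timelike twist-free axial torsion.
Theorem 5 does not describe how regions with $A=0$ join regions with $A\neq0$.
Matter couplings have not been considered.

\appendix
\section{\label{App}Asymptotic solutions}
We show that a covector $k_0$ satisfying Eq.~\eqref{k0} with $n=dt$ contradicts Eq.~\eqref{estimate}.
The construction is that of Lax and of Ivrii and Petkov~\cite{Lax,IP}, adapted to the gauge freedom and the degenerate symbol.

Use coordinates $x=(t,y)$ centered at $x_0$, and write $k_0=\zeta_0dt+\kappa_0\cdot dy$ with $\kappa_0$ real.
The root is simple, so the equation $D(x,d\varphi)=0$ has a formal power series solution with
\begin{equation}
\varphi|_{t=0}=\kappa_0\cdot y+i|y|^2\,,\qquad \partial_t\varphi(0)=\zeta_0\,.
\end{equation}
Any truncation of degree at least two obeys ${\rm Im}\,\varphi\geq c'(|t|+|y|^2)$ for small $x$ with $t\leq0$, where $c'>0$.

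We use formal symbols whose homogeneous terms are holomorphic in $k$ near $k_0$.
They compose by the usual rule and act on formal series $e^{i\lambda\varphi}\sum_j\lambda^{-j}u_j(x)$.
A symbol is invertible if its leading term is invertible at $(x_0,k_0)$.

Let $R$ be a constant complement of $\ker M(k_0)$, and put $\delta z=RY+\cN(X,s)$.
Since $M(k_0)$ is antisymmetric, $R^TM(k_0)R$ is invertible.
The equation $R^T\cE\delta z=0$ gives
\begin{equation}
Y=-(R^T\cE R)^{-1}R^T\cE\cN(X,s)\,.
\end{equation}
The equation $\cN^\dagger\cE\delta z=0$ then has the operator
\begin{equation}
\cN^\dagger\cE\cN-\cN^\dagger\cE R\,(R^T\cE R)^{-1}R^T\cE\cN\,.
\end{equation}
The second term has orders $\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$, so the principal symbol is $\Lambda$.

Since $G(k_0)\neq0$, we can eliminate $s$.
This leaves a scalar equation for $X$ with principal symbol $D/G$.
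Its transport equations have a nonzero coefficient of $\partial_t$, because the root is simple.
They can be solved successively in formal power series, with leading amplitude equal to one at $x_0$.

Gauge invariance gives $\cG^\dagger\cE=0$.
By the Lemma, the symbol of $(R,\cN,\cG)$ is invertible at $k_0$.
Hence $\cE\delta z=0$ holds as a formal series.

Truncate all series at high order, and multiply by a cutoff with small support in $U$ that equals one near $x_0$.
On its support in $U_-$ we have $|x|^j|e^{i\lambda\varphi}|=O(\lambda^{-j/2})$.
For the given $m$ we thus obtain perturbations with
\begin{equation}
\|\cE\delta z\|_{C^m(U_-)}=O(1)\,,\qquad \sup_{U_-}|\delta\theta|=O(\lambda^2)\,,\qquad |d\,\delta\theta(x_0)|\geq c''\lambda^3\,,
\label{growth}
\end{equation}
where $c''>0$.
The last bound holds because the leading term of $\delta\theta^a$ is $\lambda^2$ times the vector (X), up to sign.
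By the proof of the Lemma, its wedge product with $k_0$ is nonzero.

Suppose that Eq.~\eqref{estimate} holds, and apply it to the real and imaginary parts of $\delta z$.
With $\xi^a=\theta^a(\xi)$, it gives
\begin{equation}
d\xi^a+\iota_\xi d\theta^a=\delta\theta^a+\varrho^a\,,\qquad \|\varrho\|_{C^1(U_-)}=O(1)\,.
\end{equation}
Integrating along the $t$-lines from the initial face gives $\xi=O(\lambda^2)$.
The same equation then gives $\partial\xi=O(\lambda^2)$.
Taking its exterior derivative yields
\begin{equation}
d\,\delta\theta^a=d(\iota_\xi d\theta^a)-d\varrho^a=O(\lambda^2)\,,
\end{equation}
which contradicts Eq.~\eqref{growth}.
This completes the proof of Theorem 3.

\end{document}
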